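\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newcommand{\items}{\mathcal{M}}
\newcommand{\agents}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}

\begin{document}

\title{Fair Lotteries for Subadditive Agents:\\ Optimal Expectations with a Guaranteed Floor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider lotteries over allocations of indivisible goods to $n$ equally entitled agents with subadditive valuations. In general, no lottery gives every agent more than a $\frac12+\frac1{2n}$ fraction of her maximin share (MMS) in expectation. A fraction of $\frac12$ is known to be attainable, but by lotteries that may leave an agent with nothing. Very recently it was shown that a constant fraction of the MMS can be guaranteed in every outcome. The best fraction known to be attainable in expectation together with such a guarantee is $\frac18$.

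We show that, asymptotically, a guarantee in every outcome costs nothing in expectation. For every $\epsilon>0$ and all sufficiently large $n$, there is a lottery that gives every agent $\frac12-\epsilon$ of her MMS in expectation, and a constant fraction of her MMS (depending only on $\epsilon$) in every outcome. For every $n$, we obtain the same statement with $\frac13-\epsilon$ in place of $\frac12-\epsilon$. Also for every $n$, we present a lottery that gives every agent $\frac12-\epsilon$ of her AnyPrice share in expectation, and half of her $1$-out-of-$O(n)$ maximin share in every outcome. Neither of the two halves in this last result can be replaced by a larger constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

When indivisible goods are divided without money, some agents are bound to do better than others, and it is common to let a lottery decide who. The fairness of a lottery can be judged at two points in time. Before the draw (\emph{ex-ante}), an agent cares about her expected value. After the draw (\emph{ex-post}), she cares about the bundle that she actually holds. A \emph{best-of-both-worlds} result provides a single lottery that has guarantees of both kinds.

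In this paper both guarantees are measured against shares, and mainly against the maximin share (MMS)~\cite{Bud11}. This is the value that an agent can secure by cutting the goods into $n$ bundles and receiving the worst of them. For additive valuations there is no tension between the two points of view, in the following sense: the best possible ex-ante guarantee, namely the proportional share, can be combined with a constant fraction of the MMS ex-post~\cite{BEF22}. We ask whether the same is true for subadditive valuations, the most general of the standard classes of valuations without complements.

\subsection{The Cost of a Floor}\label{sec:floor}

For subadditive valuations each of the two guarantees is known to be attainable on its own.

\begin{itemize}
\item Ex-ante. The rounding procedure of Feige~\cite{Fei09} gives every agent half of her MMS in expectation, and no larger constant is possible (see Proposition~\ref{prop:upper}). This lottery offers no floor. An agent may receive nothing.

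\item Ex-post. The existence of an allocation that gives every agent a constant fraction of her MMS was a long-standing problem. It was settled this month by Neogi, Pashkovich and Swamy~\cite{NPS26} with a ratio of $\frac19$, and by Feige and Fine~\cite{FF26} with a ratio of $\frac18$.
\end{itemize}

It is not clear how to have both. Running each of the two procedures with some probability destroys the floor. Another natural attempt is to run the lottery, and then to compensate its losers with a few items taken from its winners. However, a subadditive agent may lose much of her value when a tiny part of her bundle is removed, and the removed part depends on the outcome of the very lottery that she has won. The transformation of Feige~\cite{Fei26} turns ex-post results into best-of-both-worlds results, but its ex-ante ratio is smaller than the ex-post ratio that it starts from. As far as we know, no lottery with a constant floor was known to give more than $\frac18$ of the MMS in expectation.

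\begin{question}\label{Q1}
For subadditive valuations, what is the largest fraction of the MMS that can be guaranteed ex-ante, if every agent must also get a constant fraction of her MMS ex-post?
\end{question}

A standard way of relaxing the MMS is to let the agent cut the goods into $d>n$ bundles. The resulting value is her $1$-out-of-$d$ share. With this relaxation one may ask that no ratio be compromised.

\begin{question}\label{Q2}
Is there a lottery that has essentially the optimal ex-ante ratio, and at the same time has the optimal ex-post ratio with respect to the $1$-out-of-$O(n)$ share?
\end{question}

\subsection{Our Results}\label{sec:results}

Throughout, valuations are subadditive. We first record the limits on what can be hoped for. They follow from a standard example (compare with~\cite{Fei09,GHS22}), given in Appendix~\ref{app:upper}.

\begin{proposition}\label{prop:upper}
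For all $d\ge n\ge2$ there is an instance with $n$ agents in which no lottery gives every agent more than $\frac12+\frac1{2n}$ of her MMS in expectation, and no allocation gives every agent more than half of her $1$-out-of-$d$ share.
\end{proposition}

Our main result answers Question~\ref{Q1} as the number of agents grows. The answer is $\frac12$, the same as when no floor is required.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there are $c>0$ and $n_0$ such that every instance with $n\ge n_0$ agents has a lottery that is ex-ante $(\frac12-\epsilon)$-MMS and ex-post $c$-MMS.
\end{theorem}

Our second result answers Question~\ref{Q2} for every number of agents. Its ex-ante part holds for the AnyPrice share (APS), which is at least as large as the MMS.

\begin{theorem}\label{thm:ordinal}
For every $\epsilon>0$ there is an integer $C$ such that every instance with $n$ agents has a lottery that is ex-ante $(\frac12-\epsilon)$-APS, and that in every outcome gives every agent at least half of her $1$-out-of-$Cn$ share.
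\end{theorem}

If the number of agents is arbitrary and the floor is measured against the MMS itself, we do not reach $\frac12$. We do improve the ex-ante ratio from $\frac18$ to nearly $\frac13$.

\begin{theorem}\label{thm:third}
For every $\epsilon>0$ there is $c>0$ such that every instance has a lottery that is ex-ante $(\frac13-\epsilon)$-MMS and ex-post $c$-MMS.
\end{theorem}

The proofs give $C=O(\epsilon^{-5}\log\frac1\epsilon)$, $c=\Omega(\epsilon^{6}/\log\frac1\epsilon)$, and $n_0$ polynomial in $\frac1\epsilon$. Our floor is thus lower than that of~\cite{FF26}, and we do not improve the best ratio for deterministic allocations. The results are existential.

Let us sketch the approach. Items are given to the highest of several random bids. Each agent submits a \emph{lottery bid}, which is responsible for her expectation, and a much smaller \emph{safety bid}, which is responsible for her floor. A lottery bid wins nearly half of the share in expectation, provided that the competing bids are independent of it. A safety bid fails with small probability, and we redraw failing safety bids until none fails. Redrawing makes the safety bids depend on the lottery bids, and this breaks the independence that the lottery bids rely on.

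Two observations resolve the difficulty. First, the redrawing process is likely to stop within $n$ steps, and so its outcome is one of at most $4^n$ candidates that can be listed in advance. Second, the safety bids are strong enough to withstand simultaneously a whole path of $O(n)$ profiles of lottery bids, in which consecutive profiles differ in one bid. Along such a path, the average value of the lottery bids is sufficiently concentrated that no choice among $4^n$ candidates can bias it by much. A random profile from the path then has both guarantees.

\subsection{Related Work}\label{sec:related}

The MMS was introduced by Budish~\cite{Bud11}, and the APS by Babaioff, Ezra and Feige~\cite{BEF24}. For subadditive valuations, Ghodsi et al.~\cite{GHS22} proved that $\Omega(1/\log m)$-MMS allocations exist, where $m$ is the number of items, and that no ratio above $\frac12$ can be guaranteed. The lower bound was improved in a sequence of works, reaching $\Omega(1/\log\log n)$ in~\cite{SS25,Fei25}, $\Omega(1/\log^*n)$ in~\cite{LS26}, and a constant in~\cite{NPS26,FF26}. The ratio $\frac12$ is attainable for up to four agents~\cite{CCMS25}. Our proofs do not use these existence results.

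Best-of-both-worlds fairness was studied for envy-based notions by Aziz et al.~\cite{AFSV24}, and for subadditive valuations by Feldman et al.~\cite{FMNP24}. Share-based guarantees were studied in~\cite{BEF22} for additive valuations, and in~\cite{AMSS23} for XOS valuations. The works closest to ours are those of Feige~\cite{Fei26} and of Feige and Fine~\cite{FF26}. Together they give a lottery that is ex-post $\frac18$-MMS, and ex-ante gives $\frac1{17}$ of the \emph{maximum expectation share} (MES). The MES may be larger than the MMS, and our theorems do not apply to it (see Section~\ref{sec:discussion}).

Several of our ingredients are known. Bidding an independent copy of the competing bids goes back to Feldman et al.~\cite{FFGL13}. It was used for rounding and for MMS allocations by MacRury et al.~\cite{MNP26}, and combined with the minimax theorem in~\cite{NPS24,LS26,FF26}. Lemmas~\ref{lem:safety} and~\ref{lem:lottery} are variants of these arguments. Redrawing failed choices from a table that is sampled in advance follows Moser and Tardos~\cite{MT10}. In our setting every bid interacts with every other bid, and we use monotonicity where they use a sparse dependency graph. Treating the most valuable single items separately, as we do in the proof of Theorem~\ref{thm:third}, is common in the works cited above. Our main technical contribution is Lemma~\ref{lem:main}, which shows that the redrawing can be done at almost no loss in expectation.

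\section{Model}\label{sec:model}

There is a set $\items$ of $m\ge1$ indivisible goods, and a set $\agents$ of $n$ agents. The valuation $v_i$ of agent $i$ satisfies $v_i(\emptyset)=0$, is monotone, and is \emph{subadditive}: $v_i(S\cup S')\le v_i(S)+v_i(S')$ for all $S,S'\subseteq\items$. We write $v_i(e)$ for $v_i(\{e\})$. Note that $\min\{v_i,1\}$ is subadditive as well. An \emph{allocation} gives the agents pairwise disjoint bundles. By monotonicity, leftover items can be handed out arbitrarily. A \emph{lottery} is a distribution over allocations.

\begin{definition}
The \emph{$1$-out-of-$d$ share} $\MMS_d(v)$ is the largest $\theta$ for which there are $d$ disjoint bundles, each of value at least $\theta$. The MMS of agent $i$ is $\MMS_n(v_i)$.

A distribution over bundles is \emph{light} if every item belongs to the drawn bundle with probability at most $\frac1n$. The \emph{AnyPrice share} $\APS_n(v)$ is the largest $\theta$ for which there is a light distribution over bundles of value at least $\theta$.
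\end{definition}

The uniform distribution over $n$ disjoint bundles is light, and hence $\APS_n(v)\ge\MMS_n(v)$.

\begin{definition}
A lottery $(A_i)_{i\in\agents}$ is \emph{ex-ante $\rho$-MMS} if $\E[v_i(A_i)]\ge\rho\cdot\MMS_n(v_i)$ for every $i$. It is \emph{ex-post $\rho$-MMS} if $v_i(A_i)\ge\rho\cdot\MMS_n(v_i)$ for every $i$ and every allocation in its support. The same terms are used for the APS.
\end{definition}

We use two standard facts. The first is that every fractional matching in a bipartite graph is the expectation of a random matching. The second is the minimax theorem, often in the following form.

\begin{observation}\label{obs:weights}
Let $\mathcal A$ be a set of allocations, let $f_i$ be set functions, and let $a_i$ be real numbers. Suppose that for every probability vector $\lambda$ on $\agents$, some $A\in\mathcal A$ satisfies $\sum_i\lambda_if_i(A_i)\ge\sum_i\lambda_ia_i$. Then there is a lottery over $\mathcal A$ with $\E[f_i(A_i)]\ge a_i$ for every $i$.
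\end{observation}

\section{Two Kinds of Bids}\label{sec:bids}

A \emph{bid} is a vector $x\in\mathbb Z_{\ge0}^{\items}$. We write $x(B)=\sum_{e\in B}x(e)$, and refer to $|x|=x(\items)$ as the \emph{mass} of $x$. Against a bid $y$, the bid $x$ wins the set
\[
\Win(x,y)=\{e\in\items : x(e)>y(e)\}.
\]
This set can only shrink when $y$ grows. If each bid in a list competes against the sum of all other bids in the list, then the sets that they win are disjoint. We write $\one_B$ for the indicator vector of $B$.

Fix $\eta\le\frac1{16}$ such that $1/\eta$ is a positive integer, and let
\begin{equation}\label{eq:param}
r=\Big\lceil\log_2\frac8\eta\Big\rceil,\qquad
\beta=(r+1)m,\qquad
\alpha=\frac{3\beta}{\eta},\qquad
Y=\frac{4n\beta}{\eta^4},\qquad
C=\frac{32(r+1)}{\eta^5}.
\end{equation}
The safety bids will have total mass at most $n\beta$, and each lottery bid will have expected mass at most $\alpha$. No bid will ever face a mass larger than $Y$. Note that $C$ depends only on $\eta$.

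\subsection{Safety Bids}

\begin{lemma}\label{lem:safety}
Let $1\le k\le n$, and suppose that there are $Ck$ disjoint bundles, each of value at least $\theta$ under a subadditive valuation $v$. Then there is a random bid $w$, supported within these bundles and always of mass at most $\beta n/k$, such that for every bid $y$ with $|y|\le Y$,
\[
\Pr\big[v(\Win(w,y))<\theta/2\big]\le\eta/4.
\]
\end{lemma}

\begin{proof}
Let $h=mn/k$. Fix one of the bundles $B$, and consider the finitely many bids that are supported within $B$ and have mass at most $h$. Say that $u$ \emph{covers} $y$ if $v(\{e\in B:u(e)\ge y(e)\})\ge\theta/2$. By subadditivity, for any two such bids at least one covers the other. Hence if $u$ and $y$ are independent and identically distributed, then $u$ covers $y$ with probability at least $\frac12$. By the minimax theorem there is a distribution $\nu_B$ over these bids that covers each one of them with probability at least $\frac12$.

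Choose $B$ uniformly among the $Ck$ bundles, draw $u_1,\ldots,u_r$ independently from $\nu_B$, and let $w=\one_B+u_1+\cdots+u_r$. Then $|w|\le m+rh\le\beta n/k$. Fix $y$ with $|y|\le Y$. As the bundles are disjoint,
\[
\Pr[y(B)>h]\le\frac{Y}{Ckh}=\frac{4(r+1)}{C\eta^4}=\frac\eta8 .
\]
If $y(B)\le h$, then except with probability $2^{-r}\le\eta/8$, some $u_a$ covers the restriction of $y$ to $B$. In this case $\Win(w,y)$ contains $\{e\in B:u_a(e)\ge y(e)\}$, whose value is at least $\theta/2$.
\end{proof}

\subsection{Lottery Bids}

A safety bid may be wasteful, as it has many bundles to choose from. A lottery bid has only $n$ bundles, and in expectation it can afford only about the average mass of its competitors. The proof of the following lemma appears in Appendix~\ref{app:lottery}.

\begin{lemma}\label{lem:lottery}
Let $f$ be a subadditive valuation with values in $[0,1]$, and let $B$ be drawn from a light distribution $D$. There is a distribution $\mu$ over bids such that $x\sim\mu$ satisfies the following.
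\begin{enumerate}
\item $\E|x|\le\alpha$, and always $|x|\le\alpha/\eta$.
\item The support of $x$ is either empty or a bundle in the support of $D$, and $\Pr[x(e)>0]\le\frac1n$ for every item $e$.
\item Let $g(y)=\E_{x\sim\mu}[f(\Win(x,y))]$. Every random bid $y$ for which always $|y|\le Y$, and for which $\E|y|\le n(\alpha+2\beta)$, satisfies $\E[g(y)]\ge\frac12\E[f(B)]-2\eta$.
\end{enumerate}
\end{lemma}

\section{Combining the Two Kinds of Bids}\label{sec:combine}

In this section we first show how to make all safety bids succeed together. We then show that this can be done with little harm to the lottery bids.

\subsection{Redrawing the Safety Bids}\label{sec:redraw}

The next lemma says that independent bids are unlikely to knock each other out in a cascade, even if the order of the cascade may be chosen after the bids are seen. The point is that there is no factor of $k!$ in the bound.

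\begin{lemma}\label{lem:cascade}
Let $Z_1,\ldots,Z_k$ be independent random bids, each with finitely many possible values, all of mass at most $b$. For every $a\in[k]$ and every bid $y$, let $K_a(y)$ be a set of bids. Suppose that $K_a(y)\subseteq K_a(y')$ whenever $y\le y'$, and that $\Pr[Z_a\in K_a(y)]\le p$ whenever $|y|\le Y$. Let $y$ satisfy $|y|+kb\le Y$, and let $\mathcal E(y)$ be the event that for some permutation $\pi$ of $[k]$,
\[
Z_{\pi(s)}\in K_{\pi(s)}\Big(y+\sum_{s'<s}Z_{\pi(s')}\Big)\qquad\text{for all } s\in[k].
\]
Then $\Pr[\mathcal E(y)]\le p^k$.
\end{lemma}

\begin{proof}
We prove a stronger statement by induction on $k$. For all sets $G_a\subseteq K_a(y)$, writing $\gamma_a=\Pr[Z_a\in G_a]$,
\[
\Pr\big[\mathcal E(y)\text{ holds, and } Z_a\notin G_a\text{ for all }a\big]\le\prod_{a=1}^k(p-\gamma_a).
\]
The lemma is the case in which all $G_a$ are empty. The statement is trivial for $k=0$.

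Let $k\ge1$ and let $\kappa_a=\Pr[Z_a\in K_a(y)]$, so that $\gamma_a\le\kappa_a\le p$. If $\mathcal E(y)$ holds, then $Z_a\in K_a(y)$ for some $a$. Consider the smallest such $a$. By monotonicity, $\pi$ remains a valid permutation when $a$ is moved to its front. So, given that $Z_a=u\in K_a(y)\setminus G_a$, the other $k-1$ bids satisfy $\mathcal E(y+u)$. Moreover, $Z_l\notin K_l(y)$ for $l<a$, and $Z_l\notin G_l$ for $l>a$. Each of these excluded sets is contained in the respective set $K_l(y+u)$, and $|y+u|+(k-1)b\le Y$. By the inductive hypothesis, the probability in question is at most
\[
\sum_{a=1}^k(\kappa_a-\gamma_a)\prod_{l<a}(p-\kappa_l)\prod_{l>a}(p-\gamma_l)
=\prod_{a=1}^k(p-\gamma_a)-\prod_{a=1}^k(p-\kappa_a)\le\prod_{a=1}^k(p-\gamma_a),
\]
where the equality holds because the sum telescopes.
\end{proof}

Let $R$ be a set of $k\ge1$ agents, and suppose that every $j\in R$ has $Ck$ disjoint bundles, each of value at least $\theta_j$. For every $j\in R$, draw a \emph{table} of bids $w_j^0,\ldots,w_j^k$ as in Lemma~\ref{lem:safety}, all independently. Say that a bid $w$ of agent $j$ \emph{fails} against $y$ if $v_j(\Win(w,y))<\theta_j/2$. Let
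\[
\TT=\Big\{t\in\mathbb Z_{\ge0}^R:\sum_jt_j\le k\Big\},\qquad\text{so that}\qquad|\TT|=\binom{2k}{k}\le4^k .
\]

Given a \emph{background} bid $y_0$, the \emph{redrawing process} starts with $t=0$. As long as $\sum_jt_j<k$ and some $w_j^{t_j}$ fails against $y_0+\sum_{l\in R\setminus\{j\}}w_l^{t_l}$, it increases $t_j$ by one for the smallest such $j$. Let $T\in\TT$ be the final value of $t$. The process \emph{succeeds} if $\sum_jT_j<k$. In this case none of the bids $w_j^{T_j}$ fails against the sum of $y_0$ and the others.

\begin{lemma}\label{lem:redraw}
For every fixed $y_0$ with $|y_0|\le Y-2n\beta$, the redrawing process succeeds with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Fix $t\in\TT$ with $\sum_jt_j=k$. We bound $\Pr[T=t]$. Condition on the $k$ bids $w_j^{t_j}$, and let $y=y_0+\sum_jw_j^{t_j}$. The $k$ bids $w_j^a$ with $a<t_j$ are still independent. Each has mass at most $b=\beta n/k$, and $|y|+kb\le Y$.

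If $T=t$, then each of these $k$ bids was discarded at some step. At that step, each of the other current bids was either a final bid, or a bid that was discarded later. So if we list the discarded bids from last to first, then each of them fails against the sum of $y$ and the bids that precede it in the list. This is the event $\mathcal E(y)$ of Lemma~\ref{lem:cascade}, where $K_a(y')$ is the set of bids that fail against $y'$ for the respective agent. By Lemma~\ref{lem:safety} we may take $p=\eta/4$, and hence $\Pr[T=t]\le(\eta/4)^k$. Summing over at most $4^k$ vectors $t$, the process does not succeed with probability at most $\eta^k\le\eta$.
\end{proof}

\subsection{Keeping the Expectation}\label{sec:keep}

For every agent $i\in\agents$, let $f_i$ be a subadditive valuation with values in $[0,1]$, and let $B_i$ be drawn from a light distribution. Let $\mu_i$ and $g_i$ be given by Lemma~\ref{lem:lottery}. Let $R\subseteq\agents$ be a possibly empty set of $k$ agents, such that every $j\in R$ has $Ck$ disjoint bundles of value at least $\theta_j$. We refer to them as her \emph{safety bundles}. Note that $\mu_i$ does not depend on $R$ or on the safety bundles. The next lemma also allows for an additional fixed bid $z$, which is needed only in Section~\ref{sec:many}.

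\begin{lemma}\label{lem:main}
Let $\lambda$ be a probability vector on $\agents$, and let $z$ be a bid with $|z|\le n\beta$. There are jointly distributed bids $(x_i)_{i\in\agents}$ and $(w_j)_{j\in R}$ with the following properties. Let $A_i$ be the set won by $x_i$, and let $A'_j$ be the set won by $w_j$, where each bid competes against the sum of $z$ and all other bids.
\begin{enumerate}
\item The bids $x_i$ are mutually independent, and $x_i\sim\mu_i$. Each $w_j$ is supported within the safety bundles of $j$.
\item With probability at least $1-\eta$, we have $v_j(A'_j)\ge\theta_j/2$ for all $j\in R$.
\item $\sum_i\lambda_i\E[f_i(A_i)]\ge\frac12\sum_i\lambda_i\E[f_i(B_i)]-4\eta$.
\end{enumerate}
\end{lemma}

Let $L=n/\eta^2$. We use the following standard maximal inequality, proved for completeness in Appendix~\ref{app:max}.

\begin{lemma}\label{lem:max}
Suppose that for each of at most $4^n$ indices $t$ we are given a martingale difference sequence $\xi^t_1,\ldots,\xi^t_L$, in which each term, conditioned on the past, lies in an interval of length~$1$. Then $\E\big[\max_t\sum_s\xi_s^t\big]\le\eta L$.
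\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Draw a \emph{schedule} $i_1,\ldots,i_L$ of agents, independently according to $\lambda$. Draw a profile $x^1=(x^1_i)_{i\in\agents}$ from the product of the distributions $\mu_i$. For $s=1,\ldots,L$, obtain $x^{s+1}$ from $x^s$ by replacing the bid of agent $i_s$ with a fresh sample from $\mu_{i_s}$. Let $X_s=x^s_{i_s}$ be the bid that is replaced in step $s$. Given the schedule, $n+L$ independent lottery bids are drawn in total, and each profile $x^s$ has the product distribution.

Let $y_0$ be the sum of $z$ and all these $n+L$ bids. Then
\[
|y_0|+2n\beta\le(n+L)\frac\alpha\eta+3n\beta=n\beta\Big(\frac3{\eta^4}+\frac3{\eta^2}+3\Big)\le Y.
\]
Draw the tables of safety bids independently of everything above, and run the redrawing process with background $y_0$. Let $T$ be its outcome. (If $R$ is empty then $\TT$ consists of the empty vector, and the process is regarded as successful.) Finally, draw $\sigma$ uniformly from $[L]$, and output $x_i=x_i^\sigma$ and $w_j=w_j^{T_j}$.

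Property~1 is immediate. Property~2 follows from Lemma~\ref{lem:redraw}, because $y_0\ge z+\sum_ix_i^s$ for every $s$. It remains to prove Property~3. For $t\in\TT$, $s\in[L]$ and $i\in\agents$, define
\[
y^t_{s,i}=z+\sum_{l\ne i}x^s_l+\sum_{j\in R}w_j^{t_j},\qquad
F^t_{s,i}=f_i\big(\Win(x^s_i,y^t_{s,i})\big).
\]
The left hand side of Property~3 equals $\frac1L\,\E\big[\sum_s\sum_i\lambda_iF^T_{s,i}\big]$. The vector $T$ depends on all the random choices. We deal with this by considering all fixed $t\in\TT$, and we do so twice.

\medskip\noindent\emph{Reading the path forwards.} Fix $t$. The agent $i_s$ is independent of the tables, of $x^1,\ldots,x^s$, and of $i_1,\ldots,i_{s-1}$. These determine $F^t_{s,i}$ for every $i$. Hence the variables $F^t_{s,i_s}-\sum_i\lambda_iF^t_{s,i}$, for $s=1,\ldots,L$, form a martingale difference sequence. As $|\TT|\le4^n$, Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:forward}
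\E\Big[\sum_s\sum_i\lambda_iF^T_{s,i}\Big]\ge\E\Big[\sum_sF^T_{s,i_s}\Big]-\eta L .
\end{equation}

\medskip\noindent\emph{Reading the path backwards.} Fix $t$ again. For $l\ne i_s$, the bid $x^s_l$ is either replaced in a step later than $s$, or is part of $x^{L+1}$. Thus $y^t_{s,i_s}$ is determined by the schedule, the tables, the profile $x^{L+1}$, and the bids $X_{s+1},\ldots,X_L$. Conditioned on all of these, $X_s$ has distribution $\mu_{i_s}$, and so $F^t_{s,i_s}$ has expectation $g_{i_s}(y^t_{s,i_s})$. Hence the variables $g_{i_s}(y^t_{s,i_s})-F^t_{s,i_s}$, taken in the order $s=L,\ldots,1$, form a martingale difference sequence. Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:backward}
\E\Big[\sum_sF^T_{s,i_s}\Big]\ge\E\Big[\sum_sg_{i_s}(y^T_{s,i_s})\Big]-\eta L .
\end{equation}

\medskip\noindent\emph{Bounding the competing mass.} Whatever $T$ is, we have $|y^T_{s,i}|\le2n\beta+\sum_{l\ne i}|x^s_l|\le Y$. Given the schedule, $x^s$ has the product distribution, so $\E\big[\,|y^T_{s,i}|\;\big|\;i_s=i\big]\le n(\alpha+2\beta)$. The last property of Lemma~\ref{lem:lottery} asks for nothing more than these two bounds. It gives
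\[
\E\big[g_{i_s}(y^T_{s,i_s})\big]\ge\frac12\sum_i\lambda_i\E[f_i(B_i)]-2\eta
\]
for every $s$. Together with \eqref{eq:forward} and \eqref{eq:backward}, this proves Property~3.
\end{proof}

\begin{corollary}\label{cor:basic}
In the setting above, there is a lottery that gives every $j\in R$ a bundle of value at least $\theta_j/2$ in every outcome, and gives every $i\in\agents$ a bundle whose expected $f_i$ value is at least $\frac12\E[f_i(B_i)]-5\eta$. It uses only items from the safety bundles and from the possible bundles $B_i$.
\end{corollary}

\begin{proof}
Fix $\lambda$, and apply Lemma~\ref{lem:main} with $z=0$. Give every agent the sets won by her bids. The quantity $\sum_i\lambda_if_i(A_i)$ lies in $[0,1]$, so replacing it by $0$ when the event in Property~2 does not hold lowers its expectation by at most $\eta$. Hence in some outcome this event holds, and the quantity is at least $\frac12\sum_i\lambda_i\E[f_i(B_i)]-5\eta$. Now apply Observation~\ref{obs:weights}.
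\end{proof}

\section{Results for Any Number of Agents}\label{sec:any}

\subsection{Proof of Theorem~\ref{thm:ordinal}}

Choose $\eta\le\epsilon/5$, and let $C$ be as in~\eqref{eq:param}. Let $R=\agents$ and $\theta_j=\MMS_{Cn}(v_j)$. Let $f_i=\min\{v_i/\APS_n(v_i),1\}$, and draw $B_i$ from a light distribution that attains the APS, so that $f_i(B_i)=1$. (If the APS of $i$ is $0$, take $f_i=0$.) Corollary~\ref{cor:basic} provides the required lottery. \qed

\subsection{Large and Small Items}\label{sec:large}

To measure the floor against the MMS itself, we need to deal with agents who cannot cut the items into $Cn$ valuable bundles. Let
\[
C'=C+\frac{135}{\eta^2}+1,\qquad q=100\,C',\qquad c=\frac{\eta}{4q}.
\]
Agents whose MMS is $0$ need nothing, and we ignore them from now on (the number $n$ is not changed). For every other agent, scale her valuation so that her MMS is $1$, fix $n$ disjoint \emph{MMS bundles} of value at least $1$, and let $f_i=\min\{v_i,1\}$. An item is \emph{large} for $i$ if $v_i(e)\ge2c$, and is \emph{small} for $i$ otherwise.

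\begin{observation}\label{obs:split}
If $v_i(S)\ge\eta$ and all items of $S$ are small for $i$, then $S$ contains $q$ disjoint sets, each of value at least $2c$.
\end{observation}

\begin{proof}
Repeatedly remove from $S$ a minimal subset of value at least $2c$. Each such subset has value less than $4c$. After at most $q-1$ removals, the remaining value is at least $\eta-4c(q-1)=4c$.
\end{proof}

We shall repeatedly give a single item to an agent and remove both. Call an MMS bundle \emph{intact} if none of its items was removed. If $k$ agents remain, then at most $n-k$ items were removed, and so every remaining agent has at least $k$ intact bundles.

\subsection{Proof of Theorem~\ref{thm:third}}

Choose $\eta\le\epsilon/4$. Let $\tau_i$ be the average of the $n$ largest values among $f_i(e)$, $e\in\items$. We describe two lotteries, both of which are ex-post $c$-MMS.

\medskip\noindent\emph{The first lottery.} As long as some remaining item is large for some remaining agent, give her this item and remove both. Let $Z$ be the set of removed items, and let $R$ be the set of $k$ remaining agents. Every $j\in R$ has $k$ intact bundles, and they contain only items that are small for her. By Observation~\ref{obs:split} she has $qk\ge Ck$ disjoint sets of value at least $2c$ that avoid $Z$. These are her safety bundles. For \emph{every} agent $i$, removed or not, let $B_i$ be a uniformly random MMS bundle of $i$, with the items of $Z$ deleted from it. As $|Z|\le n$, subadditivity gives
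\[
\E[f_i(B_i)]\ge1-\frac1n\sum_{e\in Z}f_i(e)\ge1-\tau_i .
\]
Apply Corollary~\ref{cor:basic}. The removed agents keep their large items, and the agents of $R$ get value at least $c$ in every outcome. The expected value of agent $i$ is at least $\frac12(1-\tau_i)-5\eta$.

\medskip\noindent\emph{The second lottery.} Connect every agent to her $n$ most valuable items, with weight $\frac1n$ on each edge. This is a fractional matching, and we draw a random matching with these marginals. An agent whose matched item is large for her takes it, and both are removed. The other matched items stay in the pool. Then continue as in the first lottery. The expected value of agent $i$ is at least $\tau_i-2c$.

\medskip
Run the first lottery with probability $\frac23$, and the second with probability $\frac13$. The terms involving $\tau_i$ cancel, and every agent gets at least $\frac13-\frac{10}3\eta-\frac23c\ge\frac13-\epsilon$ in expectation. \qed

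\section{The Optimal Ratio for Many Agents}\label{sec:many}

The loss in Theorem~\ref{thm:third} comes from the items that are handed out before the lottery takes place. To avoid it, we hand out such items in advance only when they take care of the expectation as well. The remaining agents who depend on single items turn out to have nearly $3n$ such items to choose from. The lottery bids leave about a $1/\mathrm{e}$ fraction of the items untouched, and $3/\mathrm{e}>1$.

\subsection{Rich and Poor Agents}

\begin{proposition}\label{prop:richpoor}
There is $n_1$, depending only on $\eta$, for which the following holds. Consider $n$ agents, each of whom has $n$ disjoint bundles of value at least $1$. Suppose that every agent is of one of the following two types:
\begin{itemize}
\item \emph{rich}: she has $C'n$ disjoint sets, each of value at least $2c$;
\item \emph{poor}: she is not rich, but at least $2.97n$ items have value at least $2c$ for her.
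\end{itemize}
If $n\ge n_1$, or if all agents are rich, then there is a lottery that gives every agent value at least $c$ in every outcome, and value at least $\frac12-8\eta$ in expectation.
\end{proposition}

\begin{proof}
Let $\delta=\eta^2/45$ and $K=3/(\delta\eta)$. Choose $n_1\ge24$ such that $n\exp(-n/(300K^2))\le\eta$ for all $n\ge n_1$.

For every poor agent $j$, fix a set $G_j$ of $\lceil2.97n\rceil\le3n$ items that are large for her. Let $H$ be the set of \emph{popular} items, those that belong to more than $\delta n$ of the sets $G_j$. Then $|H|\le3n/\delta$. Call a poor agent \emph{flexible} if $|G_j\setminus H|\ge0.07n$. Every other poor agent has $|G_j\cap H|\ge2.9n$.

\medskip\noindent\emph{Lottery bids.} Let $f_i=\min\{v_i,1\}$. Let $B_i$ be a uniformly random bundle among the $n$ bundles of $i$, replaced by the empty set if it contains more than $K$ popular items. At most $|H|/K\le\eta n$ bundles are replaced, so $\E[f_i(B_i)]\ge1-\eta$. Let $\mu_i$ be given by Lemma~\ref{lem:lottery}.

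\medskip\noindent\emph{Flexible agents.} Spread every flexible agent $j$ uniformly over $G_j\setminus H$. The load of every item is at most $\delta n/(0.07n)\le15\delta\le1$. Hence there is a random matching that gives every flexible agent a large item, such that the set $Z$ of matched items is disjoint from $H$, and $\Pr[e\in Z]\le15\delta$ for every $e$. Draw this matching, and let $z=\beta\cdot\one_Z$. Then $|z|\le n\beta$.

\medskip\noindent\emph{Rich agents.} Let $R$ be the set of rich agents. We have $|H\cup Z|\le(135/\eta^2+1)n$. So each $j\in R$ has at least $Cn\ge C|R|$ disjoint sets of value at least $2c$ that avoid $H\cup Z$, and we choose her safety bundles among them.

\medskip
Fix a probability vector $\lambda$. For every outcome of the matching, apply Lemma~\ref{lem:main} with $\theta_j=2c$. The distributions $\mu_i$ do not depend on $Z$. So by Property~1 of that lemma, the bids $x_i$ are independent of each other and of $Z$. Every agent $i$ receives $A_i\setminus Z$. In addition, a rich agent receives $A'_j$, and a flexible agent receives her matched item.

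\medskip\noindent\emph{The remaining poor agents.} Call a popular item \emph{free} if no lottery bid is positive on it. Free items have not been given to anyone so far. Consider a poor agent $j$ who is not flexible (so that $n\ge n_1$). Each popular item is free with probability at least $(1-\frac1n)^n\ge0.36$. Hence the expected number of free items in $G_j$ is at least $0.36\cdot2.9n=1.044n$. Changing one lottery bid changes this number by at most $K$. By McDiarmid's inequality~\cite{McD89}, the number is smaller than $n$ with probability at most
\[
\exp\Big(-\frac{2(0.044n)^2}{nK^2}\Big)\le\exp\Big(-\frac{n}{300K^2}\Big).
\]
So with probability at least $1-\eta$, every such agent has at least $n$ free items in $G_j$. In this case they can take distinct large items, one agent after the other.

Together with Property~2 of Lemma~\ref{lem:main}, this shows that with probability at least $1-2\eta$ we obtain an allocation in which every agent has value at least $c$.

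\medskip\noindent\emph{The expectation.} If $A_i$ meets $Z$, then $x_i(e)>\beta$ for some $e\in Z$. The expected number of items with $x_i(e)>\beta$ is at most $\alpha/\beta=3/\eta$, and $Z$ is independent of $x_i$. So $A_i$ meets $Z$ with probability at most $15\delta\cdot3/\eta=\eta$. By Property~3 of Lemma~\ref{lem:main},
\[
\E\Big[\sum_i\lambda_if_i(A_i\setminus Z)\Big]\ge\frac{1-\eta}2-5\eta .
\]
Discarding the outcomes in which some agent is not given value $c$ costs at most $2\eta$. Hence some allocation gives every agent value at least $c$, and has $\lambda$-weighted $f$ value at least $\frac12-8\eta$. Observation~\ref{obs:weights} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $\eta\le\epsilon/8$, use the conventions of Section~\ref{sec:large}, and let $n_0=\lceil C'n_1/\eta\rceil$. An item is \emph{huge} for $i$ if $v_i(e)\ge\frac12-\eta$. Huge items are large. Call an agent \emph{lucky} if at least $(1-\eta)n$ items are huge for her. We remove agents and items in two steps.

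\begin{enumerate}
\item Connect every lucky agent to $\lceil(1-\eta)n\rceil$ of her huge items, with weight $\frac1n$ on each edge. Draw a random matching with these marginals. Each matched agent takes her item, and both are removed.
\item As long as possible, do one of the following: give a remaining agent a remaining item that is huge for her, or give a remaining lucky agent a remaining item that is large for her. Each time, remove the agent and the item.
\end{enumerate}

Every removed agent holds a large item, and if she is not lucky then this item is huge. By the first step alone, the expected value of a lucky agent is at least $(1-\eta)(\frac12-\eta)\ge\frac12-\epsilon$.

Fix an outcome of the two steps, and suppose that $k\ge1$ agents remain. Each of them has at least $k$ intact bundles, and no remaining item is huge for her. We claim that Proposition~\ref{prop:richpoor}, with $k$ in place of $n$, applies to the remaining agents and items. This proves the theorem, since every remaining agent then gets at least $c$ in every outcome, and at least $\frac12-\epsilon$ in conditional expectation.

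\medskip\noindent\emph{Every remaining agent is rich or poor.} Consider $k$ of her intact bundles. Suppose that in at least $k/100$ of them, the set of small items has value at least $\eta$. Then by Observation~\ref{obs:split} she has at least $qk/100=C'k$ disjoint sets of value at least $2c$, and so she is rich. Otherwise, in at least $0.99k$ of them the set of large items has value more than $1-\eta$. Two items that are not huge have total value less than $1-2\eta$, so each of these bundles contains at least three large items. Hence at least $2.97k$ remaining items are large for her.

\medskip\noindent\emph{If $k<n_1$, then every remaining agent is rich.} For a remaining lucky agent, all remaining items are small, and so the first case above applies to her. Consider a remaining agent who is not lucky. More than $\eta n$ of her $n$ MMS bundles contain no huge item. Each of these contains two disjoint sets of value at least $2c$. Indeed, a minimal subset of value at least $2c$ has value less than $2c+\frac12-\eta$, and so the rest of the bundle has value at least $\frac12+\eta-2c\ge2c$. Each of her other MMS bundles is itself a set of value at least $2c$. So in the original instance she has at least $(1+\eta)n$ disjoint sets of value at least $2c$. At most $n$ items were removed, and hence at least $\eta n\ge C'n_1>C'k$ of these sets lost no item. Thus she is rich. \qed

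\section{Discussion}\label{sec:discussion}

We have shown that for many subadditive agents, insisting on a constant floor does not lower the fraction of the MMS that can be guaranteed in expectation. When the floor is measured against the $1$-out-of-$O(n)$ share, this holds for every number of agents. For an arbitrary number of agents and a floor that is measured against the MMS, the supremum of the attainable ex-ante ratios lies between $\frac13$ and $\frac12$, and we do not know its value.

Our ex-ante benchmarks are the MMS and the APS. The MES of~\cite{Fei26} is the largest \emph{average} value of the bundles in a partition into $n$ bundles, and it may be dominated by a few bundles of very high value. Corollary~\ref{cor:basic} applies to the MES of a truncated valuation $\min\{v_i,V_i\}$, with an additive error of $5\eta V_i$. It does not handle rare outcomes of unbounded value, because the concentration argument of Lemma~\ref{lem:main} does not protect them. It would be interesting to know whether nearly half of the MES is compatible with a constant floor.

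Finally, our floor tends to $0$ with $\epsilon$, and we do not know whether this is necessary. The question of Feige and Fine~\cite{FF26} of whether $\frac12$-MMS allocations always exist remains open. A positive answer would show that the ratio $\frac12$ needs no lottery at all.

\begin{thebibliography}{CCMS25}

\bibitem[AFSV24]{AFSV24}
Haris Aziz, Rupert Freeman, Nisarg Shah, and Rohit Vaish.
\newblock Best of both worlds: Ex ante and ex post fairness in resource allocation.
\newblock {\em Operations Research}, 72(4), 2024.

\bibitem[AMSS23]{AMSS23}
Hannaneh Akrami, Kurt Mehlhorn, Masoud Seddighin, and Golnoosh Shahkarami.
\newblock Randomized and deterministic maximin-share approximations for fractionally subadditive valuations.
\newblock In {\em NeurIPS}, 2023.

\bibitem[BEF22]{BEF22}
Moshe Babaioff, Tomer Ezra, and Uriel Feige.
\newblock On best-of-both-worlds fair-share allocations.
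\newblock In {\em WINE}, 2022.

\bibitem[BEF24]{BEF24}
Moshe Babaioff, Tomer Ezra, and Uriel Feige.
\newblock Fair-share allocations for agents with arbitrary entitlements.
\newblock {\em Mathematics of Operations Research}, 49(4):2180--2211, 2024.

\bibitem[Bud11]{Bud11}
Eric Budish.
\newblock The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\newblock {\em Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[CCMS25]{CCMS25}
George Christodoulou, Vasilis Christoforidis, Symeon Mastrakoulis, and Alkmini Sgouritsa.
\newblock Maximin share guarantees for few agents with subadditive valuations.
\newblock In {\em IJCAI}, pages 3788--3795, 2025.

\bibitem[Fei09]{Fei09}
Uriel Feige.
\newblock On maximizing welfare when utility functions are subadditive.
\newblock {\em SIAM Journal on Computing}, 39(1):122--142, 2009.

\bibitem[Fei25]{Fei25}
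Uriel Feige.
\newblock From multi-allocations to allocations, with subadditive valuations.
\newblock arXiv:2506.21493, 2025.

\bibitem[Fei26]{Fei26}
Uriel Feige.
\newblock On best of both worlds allocations with subadditive valuations.
\newblock arXiv:2609.33588, 2026.

\bibitem[FF26]{FF26}
Uriel Feige and Assaf Fine.
\newblock Constant-MMS allocations with subadditive valuations.
\newblock arXiv:2612.31277, 2026.

\bibitem[FFGL13]{FFGL13}
Michal Feldman, Hu Fu, Nick Gravin, and Brendan Lucier.
\newblock Simultaneous auctions are (almost) efficient.
\newblock In {\em STOC}, pages 201--210, 2013.

\bibitem[FMNP24]{FMNP24}
Michal Feldman, Simon Mauras, Vishnu V. Narayan, and Tomasz Ponitka.
\newblock Breaking the envy cycle: Best-of-both-worlds guarantees for subadditive valuations.
\newblock In {\em EC}, 2024.

\bibitem[GHS$^+$22]{GHS22}
Mohammad Ghodsi, MohammadTaghi Hajiaghayi, Masoud Seddighin, Saeed Seddighin, and Hadi Yami.
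\newblock Fair allocation of indivisible goods: Beyond additive valuations.
\newblock {\em Artificial Intelligence}, 303:103633, 2022.

\bibitem[Hoe63]{Hoe63}
Wassily Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem[LS26]{LS26}
Bo Li and Ankang Sun.
\newblock Toward constant-factor maximin share guarantees for subadditive valuations.
\newblock arXiv:2611.05073, 2026.

\bibitem[McD89]{McD89}
Colin McDiarmid.
\newblock On the method of bounded differences.
\newblock In {\em Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem[MNP$^+$26]{MNP26}
Calum MacRury, Rian Neogi, Kanstantsin Pashkovich, Sahil Singla, Siddharth M. Sundaram, and Chaitanya Swamy.
\newblock Efficient algorithms for online subadditive combinatorial allocations.
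\newblock arXiv:2610.09050, 2026.

\bibitem[MT10]{MT10}
Robin A. Moser and G\'abor Tardos.
\newblock A constructive proof of the general Lov\'asz local lemma.
\newblock {\em Journal of the ACM}, 57(2), 2010.

\bibitem[NPS24]{NPS24}
Rian Neogi, Kanstantsin Pashkovich, and Chaitanya Swamy.
\newblock Budget-feasible mechanism design: Simpler, better mechanisms and general payment constraints.
\newblock In {\em ITCS}, 2024.

\bibitem[NPS26]{NPS26}
Rian Neogi, Kanstantsin Pashkovich, and Chaitanya Swamy.
\newblock Constant-factor maximin share allocations over subadditive valuations.
\newblock arXiv:2612.35816, 2026.

\bibitem[SS25]{SS25}
Masoud Seddighin and Saeed Seddighin.
\newblock Beating the logarithmic barrier for the subadditive maximin share problem.
\newblock In {\em EC}, pages 764--782, 2025.

\end{thebibliography}

\appendix

\section{Missing Proof from Section~\ref{sec:intro}}\label{app:upper}

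\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\items=[d]^n$. The \emph{slices} of agent $i$ are the $d$ sets $\{e\in\items:e_i=a\}$, for $a\in[d]$. Let $v_i(S)=1$ if $S$ contains a slice of $i$, and let $v_i(S)=\frac12$ for every other nonempty $S$. This valuation is monotone. It is subadditive, because any two nonempty sets have values that sum to at least $1$. The slices show that $\MMS_n(v_i)=\MMS_d(v_i)=1$.

Slices of different agents intersect. So in every allocation at most one agent has value $1$, and all others have value at most $\frac12$. The sum of the values is therefore at most $\frac{n+1}2$, and both claims follow.
\end{proof}

\section{Missing Proof from Section~\ref{sec:bids}}\label{app:lottery}

\begin{proof}[Proof of Lemma~\ref{lem:lottery}]
Let $\mathcal P$ be the set of distributions over bids that satisfy the first two properties of the lemma. Let $\mathcal Q$ be the set of distributions over bids of mass at most $Y$ whose expected mass is at most $n(\alpha+2\beta)$. Both are nonempty, compact and convex sets of distributions over finitely many bids. By the minimax theorem, it suffices to show that for every $Q\in\mathcal Q$ there is $P\in\mathcal P$ such that independent $x\sim P$ and $y\sim Q$ satisfy $\E[f(\Win(x,y))]\ge\frac12\E[f(B)]-2\eta$.

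Draw $B\sim D$ and $y,y'\sim Q$, all independently. Let $x'(e)=y'(e)+1$ for $e\in B$, and $x'(e)=0$ otherwise. Then $\Win(x',y)=\{e\in B:y'(e)\ge y(e)\}$. Exchanging $y$ and $y'$ gives a set with the same distribution, and the union of the two sets is $B$. By subadditivity, $\E[f(\Win(x',y))]\ge\frac12\E[f(B)]$. As $D$ is light,
\[
\E|x'|\le\frac{\E|y'|}n+m\le\alpha+3\beta=(1+\eta)\alpha .
\]
Let $x''$ be $0$ with probability $\eta$ (independently of everything else), and $x'$ otherwise. Then $\E|x''|\le\alpha$. Let $x=x''$ if $|x''|\le\alpha/\eta$, and let $x=0$ otherwise. The distribution of $x$ belongs to $\mathcal P$. By Markov's inequality, $x$ differs from $x'$ with probability at most $2\eta$. As $f$ takes values in $[0,1]$, replacing $x'$ by $x$ lowers the expected value by at most $2\eta$.
\end{proof}

\section{Missing Proof from Section~\ref{sec:combine}}\label{app:max}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
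By Hoeffding's lemma~\cite{Hoe63}, a random variable $\xi$ of mean $0$ that lies in an interval of length $1$ satisfies $\E[\exp(a\xi)]\le\exp(a^2/8)$ for every $a>0$. Applying this term by term gives $\E[\exp(a\sum_s\xi^t_s)]\le\exp(a^2L/8)$ for every $t$. By Jensen's inequality,
\[
\E\Big[\max_t\sum_s\xi^t_s\Big]\le\frac1a\ln\sum_t\E\Big[\exp\Big(a\sum_s\xi^t_s\Big)\Big]\le\frac{n\ln4}{a}+\frac{aL}8 .
\]
Take $a=4\eta$. As $n=\eta^2L$, the right hand side equals $\big(\frac{\ln4}4+\frac12\big)\eta L\le\eta L$.
\end{proof}

\end{document}
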